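\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{An exact connection between saddles, velocity differences, and
the enstrophy cascade of two-dimensional turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Soap film experiments associate large longitudinal velocity
differences, and the transfer of enstrophy, with the saddles of a
two-dimensional flow. Both associations are given an exact form that
needs no linearization or closure. A sharp inequality ties velocity
differences across any distance to the local topology. The mean
enstrophy flux through any scale is bounded in terms of the square
root of the mean saddle strength, and this exponent is optimal. In
decaying Navier--Stokes flow the same square root, up to a logarithm,
replaces the velocity gradient as the rate that limits the whole
cascade. Saddles are thus necessary for the transfer of enstrophy,
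although an example shows that it need not take place inside them.
\end{abstract}

\maketitle

The direct cascade of enstrophy shapes the small scales of
two-dimensional (2D) flows, from soap films to the atmosphere. Since
the work of Kraichnan \cite{Kraichnan} and Batchelor \cite{Batchelor}
it has been described by spectra, fluxes, and moments of velocity
differences. A second description, due to Okubo \cite{Okubo} and Weiss
\cite{Weiss}, divides the flow into vortex centers and saddles and
assigns the growth of vorticity gradients to the saddles. It assumes
that the velocity gradient changes slowly along trajectories, which is
not generally true \cite{Basdevant,Hua}.

Daniel and Rutgers \cite{Daniel} brought the two descriptions together
in a soap film. They observed that large longitudinal velocity
differences occur at saddles and large transverse ones at centers,
explained this by treating the flow as locally linear, and suggested
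that saddles carry the transfer of enstrophy. Simulations later traced
the flux to the steepening of vorticity gradients by strain
\cite{Chen}. Direct measurements found the local flux to be downscale
with probability 70\% in saddles and 55\% in centers \cite{RAE}. The
rigorous bounds known to us, however, take no account of topology.
They rest on the size of the vorticity, of increments, or of the
velocity gradient \cite{Eyink96,Tran,CDL,Brue,Seis,CDE}, and do not
distinguish a saddle from a parallel shear layer that transfers no
enstrophy at all.

Here we prove three results that make this distinction. The first,
Eq.~(\ref{degree}), is a sharp inequality that ties velocity
differences at any separation to the topology. It is accompanied by an
exact law for structure functions of every order, Eq.~(\ref{law}). The
second, Eqs.~(\ref{sharp}) and (\ref{flux}), bounds the instantaneous
enstrophy flux by the saddles. The third, Eq.~(\ref{cascade}), bounds
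the progress of the entire cascade in the same way. We also show that
the local claim, that the transfer takes place in the saddles, is
false in general.

Let $\mathbf v$ be a smooth incompressible flow, periodic on a square
of any size. Spatial averages are written $\langle\cdot\rangle$ and
area fractions $P$. The first two results are kinematic and may be
averaged further over time or over an ensemble. Up to a constant,
$\mathbf v=(-\partial_y\psi,\partial_x\psi)$. The vorticity is
$\omega=\nabla^2\psi$, and the strain rate is given by
$\sigma^2=s_1^2+s_2^2$, with $s_1=\psi_{xx}-\psi_{yy}$ and
$s_2=2\psi_{xy}$. The velocity gradient matrix, $\hat m$, has
determinant
\begin{equation}
\Lambda=\det\hat m=\tfrac14(\omega^2-\sigma^2),
\end{equation}
positive at centers and negative at saddles. Write
$a^\pm=\max(\pm a,0)$. We call $\Lambda^-$ the saddle strength. At a
saddle it is the square of the eigenvalues of $\hat m$, and, unlike
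$\sigma^2$, it vanishes in any parallel shear. Every bracket
$\{a,b\}=\partial_xa\,\partial_yb-\partial_ya\,\partial_xb$ has zero
mean. Since $\Lambda=\{v_x,v_y\}$,
\begin{equation}
\langle\Lambda^+\rangle=\langle\Lambda^-\rangle. \label{balance}
\end{equation}

We first consider velocity differences. Represent positions and
velocities by complex numbers. For two points a distance $r=|z'-z|$
apart,
\begin{equation}
\frac{v(z')-v(z)}{z'-z}=\frac{\delta v_L+i\,\delta v_T}{r}
\equiv\gamma+i\Omega. \label{quotient}
\end{equation}
Thus $\gamma$ is the stretching rate of the pair and $\Omega$ its
angular velocity. Regard multiplication by $\gamma+i\Omega$ as a real
$2\times2$ matrix, and set
\begin{align}
J&=\det[\hat m-(\gamma+i\Omega)]=\gamma^2+\Lambda_\Omega,\nonumber\\
\Lambda_\Omega&=\Lambda-\Omega\omega+\Omega^2. \label{J}
\end{align}
Here $\Lambda_\Omega$ is the determinant seen from a frame that rotates
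with the pair. In a linear flow $J=0$ for every pair. For $\Omega=0$
this gives $\delta v_L=\pm r\sqrt{-\Lambda}$, and for an axisymmetric
center it gives $\delta v_T=\pm r\sqrt\Lambda$. These are the two
ridges of maximum likelihood in Ref.~\cite{Daniel}.

The first result controls the departure from $J=0$ in an arbitrary
flow. Fix $(\gamma,\Omega)\neq(0,0)$. Let $E$ be the set of points $z$
that have a partner $z'$, at any distance, for which
Eq.~(\ref{quotient}) takes this value, and let $1_E$ be its indicator.
{\it Then $E$ contains almost every point where $J<0$, and}
\begin{equation}
\langle J^-\rangle\le\langle J^+1_E\rangle\le2\langle J^-\rangle.
\label{degree}
\end{equation}
{\it The constant 2 is attained.}

To see this, we use the degree argument familiar from the study of
invertibility in elasticity \cite{Ball}. The map
$f(z)=v(z)-(\gamma+i\Omega)z$ has Jacobian $J$, and $z$ lies in $E$
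exactly when the value $f(z)$ is taken more than once. Because $v$ is
periodic, $f$ maps the torus of the flow to the torus whose periods are
multiplied by $\gamma+i\Omega$. Preimages in the plane and on the torus
correspond one to one. Scaling $v$ to zero deforms $f$ into an
orientation-preserving bijection, so its degree is one. By Sard's
theorem, almost every value $w$ therefore has some number $N(w)$ of
preimages with $J<0$, exactly $N(w)+1$ with $J>0$, and no others. They
lie in $E$ if and only if $N\ge1$. The area formula, which equates the
integral of $|J|$ over a set with the integrated number of preimages in
that set, gives
\begin{equation}
\int J^-=\int N\,d^2w,\quad
\int_EJ^+=\int_{N\ge1}(N+1)\,d^2w.
\end{equation}
Equation~(\ref{degree}) follows from $N\le N+1\le2N$ for $N\ge1$. The
area formula also shows that the points with $J<0$ lying over the
exceptional values have zero area, which proves the inclusion.

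The upper bound is an equality whenever $f$ is one-to-one on the set
$J<0$. For an example take $\psi_{xx}=A(x)$ and $\psi_{yy}=-A(y)$, with
$A(x)=\cos x+\frac18\cos2x$. Then $\Lambda$ has a unique, nondegenerate
global minimum. Choose $\Omega=0$ and $\gamma^2$ slightly below
$-\min\Lambda$. The gradient of $f$ has trace $-2\gamma\ne0$, so one
component of $f$ has regular level curves near the minimum. On each
curve $J$ is strictly convex, and hence negative on at most one
interval, where the other component of $f$ is strictly monotonic.

The tails now follow. Take a purely longitudinal difference,
$\Omega=0$, and let
$D=\langle-\Lambda-\gamma^2\mid\Lambda<-\gamma^2\rangle$ be the mean
excess of those saddles that are stronger than $\gamma^2$. Then
$\langle J^-\rangle=D\,P(J<0)\le D\,P(E)$, and $J\ge\gamma^2$ wherever
$\Lambda\ge0$. Equation~(\ref{degree}) yields
\begin{equation}
\big\langle\,|\Lambda+\gamma^2|\;\big|\,E\big\rangle\le3D,\qquad
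P(\Lambda\ge0\mid E)\le\frac{2D}{\gamma^2}. \label{tailL}
\end{equation}
For the exponential saddle tail reported by Rivera, Wu, and Yeung
\cite{RWY}, $D$ is constant. For any stretched exponential,
$D/\gamma^2\to0$. In either case, large purely longitudinal differences
belong to saddles with probability tending to one, and concentrate on
the ridge $\Lambda=-(\delta v_L/r)^2$, however nonlinear the flow is
between the two points. Some condition on $\delta v_T$ is unavoidable,
since a parallel shear has $\delta v_L\ne0$ and no saddles.

For a purely transverse difference, $\gamma=0$, we have
$J=(\Omega-\omega/2)^2-\sigma^2/4$, so that $J^-\le\sigma^2/4$. Where
$\Lambda\le0$ we also have $\Omega^2\le2J^++\sigma^2$. This is obvious
if $\sigma\ge|\Omega|$, and otherwise $|\omega|\le\sigma$ gives
$J\ge\Omega^2-|\Omega|\sigma\ge(\Omega^2-\sigma^2)/2$. Averaging over
$E$ and using Eq.~(\ref{degree}),
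\begin{equation}
P(\Lambda\le0\mid E)\le\frac{2\langle\sigma^2\mid E\rangle}{\Omega^2}.
\label{tailT}
\end{equation}
Such differences therefore belong to centers once $\delta v_T/r$ is
large compared with the accompanying strain rate.

The set $E$ pools all separations. At a fixed separation there is an
exact law instead. Let $S_n(r)=\langle\delta v_L^n\rangle$, with an
additional average over the direction of the pair, and evaluate
$\Lambda_\Omega$ at $z'$ using each pair's own $\Omega$. {\it For every
$r>0$ and every integer $n\ge2$,}
\begin{equation}
\langle\delta v_L^{\,n-2}\Lambda_\Omega\rangle
=-\frac{(r\partial_r)^2S_n-nS_n}{n(n-1)\,r^2}. \label{law}
\end{equation}
Indeed, fix $z$ and write $z'-z=e^{\rho+i\theta}$. Differentiating
Eq.~(\ref{quotient}) gives
$\gamma_\rho\Omega_\theta-\gamma_\theta\Omega_\rho=J$, while
incompressibility reads $\Omega_\theta=-2\gamma-\gamma_\rho$.
Consequently
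\begin{equation}
(n-1)\gamma^{n-2}J
=-\partial_\rho[\gamma^{n-1}(2\gamma+\gamma_\rho)]
-\partial_\theta[\gamma^{n-1}\Omega_\rho].
\end{equation}
The average over $\theta$ removes the last term, and substituting
$\langle\gamma^n\rangle=S_n/r^n$ gives Eq.~(\ref{law}).

If $S_n\propto r^{\zeta_n}$ with $n$ even, the weighted co-rotating
determinant is thus negative exactly when $\zeta_n^2>n$. With the
enstrophy cascade value $\zeta_n=n$, the right side of
Eq.~(\ref{law}) is $-S_n/r^2$, and the ridge $J=0$ holds exactly in
the weighted mean. For $n=3$, the known relation $S_3=\eta r^3/8$
\cite{Bernard,Lindborg} becomes
$\langle\delta v_L\Lambda_\Omega\rangle=-\eta r/8$. The enstrophy flux
$\eta$ is itself a correlation between velocity differences and
topology.

We turn to the size of this flux. Let an overbar denote the filter
$(1-\ell^2\nabla^2)^{-1}$, whose kernel,
$G=K_0(r/\ell)/2\pi\ell^2$, is positive. The enstrophy at scales above
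$\ell$ is
$\frac12\langle\omega\bar\omega\rangle
=\frac12\sum_k|\omega_k|^2/(1+\ell^2k^2)$.
Advection removes it at the rate
$Z=\langle\bar\omega\{\psi,\omega\}\rangle$, which is the mean flux
through $\ell$. Let $\bar\Lambda$ be the determinant of the filtered
flow, and let $M\ge\max|\omega|$. {\it For every flow and every
$\ell$,}
\begin{align}
Z^2\le\ell^4\langle|\nabla\bar\omega|^2\rangle\,
\big\langle&-\bar\Lambda|\nabla\bar\omega|^2
+\bar\omega\nabla\bar\omega\cdot\nabla\bar\Lambda\nonumber\\
&-|\nabla\bar\Lambda|^2\big\rangle, \label{sharp}
\end{align}
{\it and, as a consequence,}
\begin{equation}
Z^2\le\tfrac{17}{16}\,M^2\langle\omega^2\rangle\,
\langle\bar\Lambda^-\rangle. \label{flux}
\end{equation}
{\it The unit constant in Eq.~(\ref{sharp}) and the power of
$\langle\bar\Lambda^-\rangle$ in Eq.~(\ref{flux}) are optimal.} The
first term of Eq.~(\ref{sharp}) corresponds to the Okubo--Weiss growth
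rate. The other two make that estimate rigorous.

These are also bounds on the longitudinal asymmetry. Under advection,
$\partial_t\langle\mathbf v\cdot\mathbf v'\rangle
=\frac12\nabla_r\cdot\mathbf F$, with
$\mathbf F=\langle\delta\mathbf v|\delta\mathbf v|^2\rangle$
\cite{Frisch}. Since $\langle\omega\omega'\rangle
=-\nabla_r^2\langle\mathbf v\cdot\mathbf v'\rangle$ and
$\ell^2\nabla^2G=G-\delta$, we have
$Z=(4\ell^2)^{-1}\int G\,\nabla_r\cdot\mathbf F\,d^2r$. The
direction-averaged radial component of $\mathbf F$ is
$\partial_r(r^3S_3)/3r^2$ \cite{Bernard,Lindborg}, and two
integrations by parts give
\begin{equation}
Z=\frac1{12\ell^6}\int_0^\infty K_2(r/\ell)\,r^2S_3(r)\,dr.
\end{equation}
Here $K_0$ and $K_2$ are modified Bessel functions. For
$S_3=\eta r^3/8$ this returns $Z=\eta$.

The proof of Eq.~(\ref{sharp}) starts from the closed form that this
filter gives to subfilter terms, a property noted by Germano
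\cite{Germano}. Substitute $\psi=\bar\psi-\ell^2\bar\omega$ and
$\omega=\bar\omega-\ell^2\nabla^2\bar\omega$ into $Z$. The mean
$\langle a\{b,c\}\rangle$ is totally antisymmetric, so the three terms
containing $\bar\omega$ twice vanish. What remains is
\begin{equation}
Z=\ell^2\langle\nabla^2\bar\omega\,\{\bar\psi,\bar\omega\}\rangle
=-\ell^2\langle\nabla\bar\omega\cdot\bar S\,\nabla\bar\omega\rangle,
\label{gradient}
\end{equation}
where $\bar S$ is the filtered strain matrix. The gradient model of
Ref.~\cite{Chen} is thus exact in the mean for this filter.

Omit the overbars for the moment, and define
$\mathbf q=\frac12(s_1\nabla s_2-s_2\nabla s_1)$, which is $\sigma^2$
times the gradient of the angle of the strain axes. The definitions of
$s_1$ and $s_2$ imply
\begin{equation}
\omega_x=\partial_xs_1+\partial_ys_2,\qquad
\omega_y=\partial_xs_2-\partial_ys_1. \label{compat}
\end{equation}
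Using these for one factor of $\nabla\omega$,
\begin{align}
\nabla\omega\cdot S\nabla\omega
&=s_1\omega_x\omega_y-\tfrac12s_2(\omega_x^2-\omega_y^2)\nonumber\\
&=\mathbf q\cdot\nabla\omega+\tfrac14\{\sigma^2,\omega\}.
\end{align}
The mean of this identity is Eyink's 2D Betchov relation
\cite{Eyink06}. The new step is to evaluate
$\langle|\mathbf q|^2\rangle$. We have
\begin{equation}
4|\mathbf q|^2=\sigma^2(|\nabla s_1|^2+|\nabla s_2|^2)
-\big|\tfrac12\nabla\sigma^2\big|^2,
\end{equation}
and Eq.~(\ref{compat}) gives
$|\nabla s_1|^2+|\nabla s_2|^2=|\nabla\omega|^2-2\{s_1,s_2\}$. The
term
$\sigma^2\{s_1,s_2\}=\frac13\{s_1^3,s_2\}+\frac13\{s_1,s_2^3\}$ has
zero mean. On inserting $\sigma^2=\omega^2-4\Lambda$, the terms
$\omega^2|\nabla\omega|^2$ cancel, leaving
\begin{equation}
\langle|\mathbf q|^2\rangle=\big\langle-\Lambda|\nabla\omega|^2
+\omega\nabla\omega\cdot\nabla\Lambda-|\nabla\Lambda|^2\big\rangle.
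\label{identity}
\end{equation}
Every surviving term contains $\Lambda$. Equation~(\ref{sharp}) is the
Cauchy--Schwarz inequality for
$\langle\mathbf q\cdot\nabla\omega\rangle$.

To obtain Eq.~(\ref{flux}), restore the overbars, drop the last term of
Eq.~(\ref{identity}), and integrate the second by parts. Since
$\ell^2\nabla^2\bar\omega=\bar\omega-\omega$,
\begin{equation}
\ell^2\langle|\mathbf q|^2\rangle\le\langle\bar\Lambda B\rangle,\quad
B=\bar\omega(\omega-\bar\omega)-2\ell^2|\nabla\bar\omega|^2.
\end{equation}
The kernel decreases radially and has marginal $e^{-|x|/\ell}/2\ell$,
so $\int|\partial_xG|=1/\ell$. Hence $|\bar\omega|\le M$ and
$\ell|\nabla\bar\omega|\le M$, which give $-4M^2\le B\le M^2/4$. By
Eq.~(\ref{balance}),
$\langle\bar\Lambda B\rangle\le\frac{17}4M^2\langle\bar\Lambda^-\rangle$.
Finally,
$\ell^2\langle|\nabla\bar\omega|^2\rangle\le\frac14\langle\omega^2\rangle$
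holds mode by mode, and Eq.~(\ref{flux}) follows.

Two examples establish optimality. Any smooth $\bar\psi$ is allowed,
since $\psi=(1-\ell^2\nabla^2)\bar\psi$. First, take a compactly
supported stream function equal to $xy$ on a disk, and add the
filaments $k^{-5/2}\chi\cos kx$, with $\chi\not\equiv0$ smooth and
supported in that disk. As $k\to\infty$, both $\nabla\bar\omega$ and
$-\mathbf q$ equal $(k^{1/2}\chi\sin kx,\,0)+O(1)$. The ratio of the
two sides of Eq.~(\ref{sharp}) therefore tends to one. Second, take
$\ell=1$, an integer $1/\epsilon$, and
\begin{equation}
\bar\psi=\cos x+\cos(2x+\epsilon y)+\cos(3x+\epsilon y).
\end{equation}
Equation~(\ref{gradient}) gives
$Z=\frac54\epsilon(3+\epsilon^2)(8+\epsilon^2)\ge30\epsilon$, whereas
$|\bar\Lambda|\le3\epsilon^2$ and $M$ stays bounded. No higher power of
$\langle\bar\Lambda^-\rangle$ is possible in Eq.~(\ref{flux}).

A flux thus requires saddles, but it need not be located in them. Let
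$\bar\psi$ be an axisymmetric, compactly supported vortex whose core
rotates rigidly. The flux density in Eq.~(\ref{gradient}) vanishes
identically, because $\nabla\bar\omega$ is radial and $\bar S_{rr}=0$.
Now add a small multiple of the first example above, placed inside the
core. Rigid rotation contributes to neither $\bar S$ nor
$\nabla\bar\omega$, so $Z>0$. Yet the density still vanishes outside
the core, and $\bar\Lambda>0$ throughout it. All of the transfer occurs
in a center.

The third result concerns the unfiltered topology and all scales at
once. Let $\mathbf v$ solve the unforced Navier--Stokes equations with
viscosity $\nu\ge0$ and smooth initial vorticity $\omega_0$. Put
$M=\max|\omega_0|$, which bounds the vorticity at all times, and let
$d=M/\max|\nabla\omega_0|$ be the initial length scale. The
mean-square vorticity that by time $t$ has passed below the scale $r$,
or has been dissipated, is measured by
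\begin{align}
\mathcal E&=\tfrac12\langle(\delta\omega)^2\rangle
+2\nu\int_0^t\langle|\nabla\omega|^2\rangle\,dt'\nonumber\\
&=\langle\omega_0^2\rangle
-\langle\omega(\mathbf x,t)\,\omega(\mathbf x+\mathbf r,t)\rangle.
\end{align}
Let $\Sigma$ be the average of $\langle\Lambda^-\rangle$ over the
interval $[0,t]$, and let $\kappa$ be any rate with
\begin{equation}
\kappa\ge1/t,\qquad\kappa^2\ge\Sigma\ln(eM^2/\Sigma). \label{kappa}
\end{equation}
{\it Then, with $h^2=(\kappa^2+M^2)(r^2+\nu/\kappa)>0$,}
\begin{equation}
\mathcal E\le\frac{C\,M^2\,\kappa t}{\ln(1+\kappa^2d^2/h^2)}.
\label{cascade}
\end{equation}
Here and below, $C$ stands for absolute constants.

Transferring a fixed fraction of $M^2$ thus takes a time at least of
order $\kappa^{-1}\ln(1+\kappa^2d^2/h^2)$. For $Mt\ge1$ the choice
$\kappa=M$ is always allowed, and recovers the time scale
$M^{-1}\ln(d/r)$, cut off by viscosity, of the known logarithmic
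estimates \cite{CDL,Brue,Seis}. In those estimates the rate is a norm
of $\nabla\mathbf v$. The same is true of the algebraic inviscid
limits, whose exponents decay exponentially in $Mt$ \cite{CDE}. In
Eq.~(\ref{kappa}) the rate is set by the saddles, and can be
arbitrarily small compared with the strain rate. Conversely, a cascade
that crosses many octaves at a rate comparable to $M$ forces $\Sigma$
to be comparable to $M^2$.

The reason is that the relative acceleration of two particles is due to
the pressure, as stressed by Hua and Klein \cite{Hua}, and that
$\nabla^2p=2\Lambda$. We need the following form of this fact. At each
time there is a periodic function $g\ge0$ such that
\begin{align}
|\nabla p(z')-\nabla p(z)|&\le|z'-z|\,[g(z)+g(z')],\nonumber\\
\langle g\rangle&\le C\langle\Lambda^-\rangle
\ln\big(eM^2/\langle\Lambda^-\rangle\big). \label{pressure}
\end{align}
Estimates of this type are due to Bouchut and Crippa \cite{Bouchut}; a
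direct derivation is short. Rescale the period to one. By periodicity
we may take $z$ in one cell and $r=|z'-z|\le1$. Let $\Lambda_0$ be
$\Lambda$ restricted to the concentric disk of radius 10. On that disk,
\begin{equation}
\partial_xp-i\partial_yp
=\frac1\pi\int\frac{\Lambda_0(u)}{z-u}\,d^2u+H(z),
\end{equation}
where $H$ is analytic. The gradients of the planar and periodic Green's
functions are locally integrable, so $\int|H|\le Ca$, with
$a=\langle|\Lambda|\rangle$. Hence $|H'|\le Ca$ within radius 5.

Apart from a constant factor, the difference quotient of the integral
has kernel $1/[(z-u)(z'-u)]$. For $|u-z|>2r$ this differs from
$(z-u)^{-2}$ by at most $2r/|z-u|^3$. For $|u-z|\le2r$ its modulus is
at most $(|z-u|^{-1}+|z'-u|^{-1})/r$. Summing over dyadic rings gives
the first line of Eq.~(\ref{pressure}) with
$g=C(\mathcal T\Lambda_0+\mathcal M\Lambda_0+a)$, maximized over the
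periodic images within radius 5. Here $\mathcal M$ is the
Hardy--Littlewood maximal operator and $\mathcal T$ is the maximal
truncated singular integral with kernel $z^{-2}$. Both are of weak type
$(1,1)$ and bounded on $L^2$ \cite{Stein}. With
$b=\langle\Lambda^2\rangle^{1/2}$, it follows that
$P(g>s)\le C\min(a/s,\,b^2/s^2)$. Integrating over $s$ gives
$\langle g\rangle\le Ca\ln(eb/a)$. The second line of
Eq.~(\ref{pressure}) follows from $a=2\langle\Lambda^-\rangle\le M^2/2$
and from the Calder\'on--Zygmund bound
$b^2\le C\langle\omega^4\rangle\le CM^4$.

Now follow two noisy trajectories backward from time $t$
\cite{Iyer,Drivas}. The first obeys
\begin{equation}
d\mathbf X=-\mathbf v(\mathbf X,t-\tau)\,d\tau+\sqrt{2\nu}\,d\mathbf W,
\end{equation}
and starts at a uniformly distributed point $\mathbf x$. The second,
$\mathbf Y$, starts at $\mathbf x+\mathbf r$ and is driven by an
independent Brownian motion. By incompressibility, each remains
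uniformly distributed modulo the period. The vorticity along each is a
martingale, so independence gives
\begin{equation}
\mathcal E=\tfrac12\,\mathrm E\,
[\omega_0(\mathbf Y_t)-\omega_0(\mathbf X_t)]^2, \label{fdr}
\end{equation}
where $\mathrm E$ averages over $\mathbf x$ and the noise. In It\^o's
formula for the velocity the viscous term cancels, and
\begin{equation}
d\mathbf v(\mathbf X)=\nabla p\,d\tau+\sqrt{2\nu}\,\hat m\,d\mathbf W.
\end{equation}

We apply the logarithmic functional of Crippa and De Lellis \cite{CDL}
in phase space, weighting position against velocity as is done in
kinetic theory \cite{Iacobelli}. Let $\mathbf R=\mathbf Y-\mathbf X$,
$\mathbf V=\mathbf v(\mathbf Y)-\mathbf v(\mathbf X)$, and
\begin{equation}
Q=h^2+\kappa^2R^2+V^2.
\end{equation}
The drift of $Q$ is
\begin{align}
&-2\kappa^2\mathbf R\cdot\mathbf V
+2\mathbf V\cdot[\nabla p(\mathbf Y)-\nabla p(\mathbf X)]\nonumber\\
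&\quad+8\nu\kappa^2+2\nu\big[|\hat m(\mathbf X)|^2
+|\hat m(\mathbf Y)|^2\big].
\end{align}
By concavity, the drift of $\ln Q$ is at most this expression divided
by $Q$. Using $2\kappa RV\le Q$, Eq.~(\ref{pressure}), and
$\langle|\hat m|^2\rangle=\langle\omega^2\rangle\le M^2$, we find
\begin{equation}
\frac d{d\tau}\mathrm E\ln Q\le\kappa+\frac{2\langle g\rangle}\kappa
+\frac{\nu(8\kappa^2+4M^2)}{h^2}.
\end{equation}
The last term is at most $8\kappa$. Since $s\ln(eM^2/s)$ is concave in
$s$, the time average of $\langle g\rangle$ is at most $C\kappa^2$.
Initially $\mathrm EV^2\le M^2r^2$, so $\mathrm EQ\le2h^2$ and
$\mathrm E\ln(Q/h^2)\le\ln2\le\kappa t$. Therefore
\begin{equation}
\mathrm E\ln(1+\kappa^2R_t^2/h^2)\le C\kappa t. \label{separation}
\end{equation}
By Eq.~(\ref{fdr}), $\mathcal E\le2M^2\,\mathrm E\min(1,R_t^2/d^2)$.
The inequality $\min(1,s)\le\ln(1+\beta s)/\ln(1+\beta)$, with
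$\beta=\kappa^2d^2/h^2$, now gives Eq.~(\ref{cascade}).

Setting $\nu=0$ and letting $r\to0$ in Eq.~(\ref{separation}) shows
that the mean stretching exponent of line elements in an Euler flow is
at most $C\kappa+t^{-1}\ln(1+M/\kappa)$. No such bound holds for
prescribed stirring. Alternating parallel shears have $\Lambda\equiv0$
and yet mix a passive scalar exponentially \cite{Blumenthal}. A flow
that evolves under its own pressure cannot do so without saddles.

Several questions remain. We do not know whether the logarithm in
Eq.~(\ref{kappa}) is necessary, and we make no claim that
Eq.~(\ref{cascade}) is attained. Because of Eq.~(\ref{balance}), the
two bounds on the transfer could equally be written in terms of
centers: they show that a cascade must create both structures out of
shear. The greater local efficiency of saddles found in experiments
\cite{RAE} is a further property of turbulent states, which the vortex
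example shows cannot follow from kinematics alone. Finally, every
quantity in Eqs.~(\ref{tailL})--(\ref{law}) and (\ref{sharp}) is
available from resolved velocity fields. Such measurements would show
how close a real cascade comes to the limits found here.

\begin{thebibliography}{99}

\bibitem{Kraichnan} R. H. Kraichnan, Phys Fluids \textbf{10}, 1417
(1967).

\bibitem{Batchelor} G. K. Batchelor, Phys Fluids Suppl II \textbf{12},
233 (1969).

\bibitem{Okubo} A. Okubo, Deep-Sea Res \textbf{17}, 445 (1970).

\bibitem{Weiss} J. Weiss, Physica D \textbf{48}, 273 (1991).

\bibitem{Basdevant} C. Basdevant and T. Philipovitch, Physica D
\textbf{73}, 17 (1994).

\bibitem{Hua} B. L. Hua and P. Klein, Physica D \textbf{113}, 98
(1998).

\bibitem{Daniel} W. B. Daniel and M. A. Rutgers, arXiv:nlin/0204010
(2002).

\bibitem{Chen} S. Chen, R. E. Ecke, G. L. Eyink, X. Wang, and Z. Xiao,
Phys Rev Lett \textbf{91}, 214501 (2003).

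\bibitem{RAE} M. K. Rivera, H. Aluie, and R. E. Ecke, Phys Fluids
\textbf{26}, 055105 (2014); arXiv:1309.4894.

\bibitem{Eyink96} G. L. Eyink, Physica D \textbf{91}, 97 (1996).

\bibitem{Tran} C. V. Tran, arXiv:nlin/0506049 (2005).

\bibitem{CDL} G. Crippa and C. De Lellis, J Reine Angew Math
\textbf{616}, 15 (2008).

\bibitem{Brue} E. Bru\`e and Q.-H. Nguyen, Commun Math Phys
\textbf{383}, 465 (2021).

\bibitem{Seis} C. Seis, Commun Math Phys \textbf{399}, 2071 (2023).

\bibitem{CDE} P. Constantin, T. D. Drivas, and T. M. Elgindi, Commun
Pure Appl Math \textbf{75}, 60 (2022); arXiv:1909.04651.

\bibitem{Ball} J. M. Ball, Proc Roy Soc Edinburgh A \textbf{88}, 315
(1981).

\bibitem{RWY} M. Rivera, X. L. Wu, and C. Yeung, Phys Rev Lett
\textbf{87}, 044501 (2001).

\bibitem{Bernard} D. Bernard, Phys Rev E \textbf{60}, 6184 (1999).

\bibitem{Lindborg} E. Lindborg, J Fluid Mech \textbf{388}, 259 (1999).

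\bibitem{Frisch} U. Frisch, \emph{Turbulence: The Legacy of A. N.
Kolmogorov} (Cambridge University Press, Cambridge, 1995).

\bibitem{Germano} M. Germano, Phys Fluids \textbf{29}, 1755 (1986).

\bibitem{Eyink06} G. L. Eyink, J Fluid Mech \textbf{549}, 191 (2006);
arXiv:nlin/0512023, Appendix C.

\bibitem{Bouchut} F. Bouchut and G. Crippa, J Hyperbolic Differ Equ
\textbf{10}, 235 (2013).

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and
Differentiability Properties of Functions} (Princeton University Press,
Princeton, 1970), Chaps. I and II.

\bibitem{Iyer} P. Constantin and G. Iyer, Commun Pure Appl Math
\textbf{61}, 330 (2008).

\bibitem{Drivas} T. D. Drivas and G. L. Eyink, J Fluid Mech
\textbf{829}, 153 (2017).

\bibitem{Iacobelli} M. Iacobelli, Arch Ration Mech Anal \textbf{244},
27 (2022).

\bibitem{Blumenthal} A. Blumenthal, M. Coti Zelati, and R. S. Gvalani,
Ann Probab \textbf{51}, 1559 (2023).

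\end{thebibliography}
\end{document}
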